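\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T^3}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\Oe}{\Omega_\eps}
\newcommand{\He}{\mathcal H_\eps}
\newcommand{\V}{\mathcal V}
\newcommand{\Ve}{\mathcal V_\eps}
\newcommand{\Xe}{\mathcal X_\eps}
\newcommand{\Test}{\mathscr T}
\newcommand{\PP}{\mathscr P}
\newcommand{\MM}{\mathscr M}
\newcommand{\Aop}{\mathscr A}
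\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Err}{\mathfrak E_\eps}
\newcommand{\Din}{\mathcal D_\eps}
\newcommand{\be}{\mathbf e}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title{Optimal rates and a spectral stability criterion\\ for thermoviscous Darcy limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we find the exact order of the error in the Darcy limit of a heat-conducting fluid with variable density and viscosity. The fluid flows past holes of size $\eps^\alpha$, $1<\alpha<3$, placed on a three-dimensional lattice of mesh $\eps$. Up to the initial discrepancy, the squared error in density, velocity and temperature is at most of order $\eps^{2(\alpha-1)}+\eps^{2(3-\alpha)}$ on the torus and $\eps^{2(\alpha-1)}+\eps^{(3-\alpha)/2}$ in a bounded domain. On the torus this doubles the exponents obtained by Pan and Wang. Matching lower bounds hold for every reference solution with nonconstant velocity and, in a bounded domain, nonzero slip at the wall. Without slip, the periodic order is the exact one. The upper bound holds for all weak solutions under a condition weaker than the absorption condition of Pan and Wang. For solutions that satisfy the strong energy inequality and start near the reference solution, spectral stability of the linearized fast dynamics replaces all smallness of the coupling. It also yields an estimate that is uniform in time and resolves the initial layer, and it is necessary for that estimate.
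\end{abstract}

\section{Introduction}
The effective law for viscous flow past many small holes depends on how the size of the holes compares with their spacing. For holes of size $\eps^\alpha$ on a three-dimensional lattice of mesh $\eps$, Allaire \cite{Allaire} derived Darcy's law in the range $1<\alpha<3$; see also \cite{Lu}. For $\alpha=1$, corrector estimates of the sharp order $\eps^{1/2}$ are due to Shen \cite{Shen} and to Balazi, Allaire and Omnes \cite{BAO}. Lozinski \cite{Loz} recently obtained that order under weak assumptions on the data and the geometry.

In the dilute range there are two small numbers, the hole-to-cell ratio $\tau\sim\eps^{\alpha-1}$ and the screening length $\sigma\sim\eps^{(3-\alpha)/2}$. Jing, Lu and Prange \cite{JLP} proved the $L^2$ rate $\tau^{1/2}+\sigma^{1/2}$ for stationary Stokes flow in a bounded domain. H\"ofer, Lu and Oschmann \cite{HLO} reached the same rate for nonlinear flows. For a transported density, Basari\'c, Oschmann and Pan \cite{BOP} obtained $\tau^{1/2}+\sigma$ on the torus. We know of no better $L^2$ rates in this regime.

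Heat-conducting fluids were studied for $\alpha>3$ in \cite{LPW} and for $\alpha=3$ in \cite{PWc}. The Darcy range was treated by Pan and Wang \cite{PW}, whose work is the closest to ours. Under a smallness assumption called the absorption condition, they bound the density, velocity and temperature errors by $\tau^{1/2}+\sigma$ on the torus and by $\tau^{1/2}+\sigma^{1/2}$ in a bounded domain. They leave open the question of matching lower bounds and that of stability under weaker hypotheses.

We answer both questions. The true rates are $\tau+\sigma^2$ on the torus and $\tau+\sigma^{1/2}$ in the presence of slip at a wall. The gain comes from using the exact periodic cell solution, whose stress has mean zero, together with a divergence correction estimated in a negative norm. Each of the three terms $\tau$, $\sigma^2$ and $\sigma^{1/2}$ is then shown to be present in the error. For stability, we use that the thermal feedback is a compact perturbation of the Darcy resistance. A finite-rank correction of the relative energy therefore suffices to exploit spectral stability, and such a correction can be differentiated along weak solutions.

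Several ingredients are borrowed. The frozen Stokes lifting and the relative-energy scheme are those of \cite{PW}, which builds on \cite{BOP,HLO}. Exact cell solutions with small holes were used in \cite{Allaire91,Lu,JLP}. Their dilute asymptotics go back to Hasimoto \cite{Hasimoto} and are developed in \cite{FJ}; we prove the bounds that we need. Cutting off a vector potential at the wall is a device of \cite{BAO,HLO}. The spectral condition is the analogue of Tikhonov's hypothesis for slow--fast systems \cite{Tikhonov}, and the operator Lyapunov equation is classical \cite{DK}.

\subsection{Problem formulation}
We adopt the setting of \cite{PW}. The ambient domain $\OO$ is the unit torus $\T$ or a bounded connected domain $\Omega\subset\R^3$ of class $C^{3,\beta}$, $0<\beta<1$, with outer normal $n$. The model hole $T_0\ni0$ is a smooth simply connected domain with connected exterior and $\overline{T_0}\subset B_{1/8}$. Fix $1<\alpha<3$. Let $\ell=\lceil\eps^{-1}\rceil^{-1}$ on $\T$ and $\ell=\eps$ in $\Omega$, and put
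\begin{equation}\label{eq:scales}
 \tau=\frac{\eps^\alpha}{\ell},\qquad \sigma=\ell\tau^{-1/2},
 \qquad\text{so that}\qquad \ell=\sigma\tau^{1/2}\le\tau+\sigma^2 .
\end{equation}
With $Y=(-\frac12,\frac12)^3$, a cell $\ell(k+Y)$, $k\in\mathbb Z^3$, is \emph{complete} if its closure lies in $\OO$. On the torus all cells are complete. Let $\He$ be the union of the holes $\ell(k+\tau\overline{T_0})$ of the complete cells, and let $\Oe=\OO\setminus\He$. Then $|\He|\le C\tau^3$. We write $S_r=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<r\}$.

The microscopic system on a time interval $(0,T)$ is
\begin{equation}\label{eq:micro}
\left\{\begin{aligned}
 &\partial_t\rho_\eps+\Div(\rho_\eps u_\eps)=0,\qquad \Div u_\eps=0&&\text{in }\Oe,\\
 &\sigma^4\bigl[\partial_t(\rho_\eps u_\eps)+\Div(\rho_\eps u_\eps\otimes u_\eps)\bigr]
 -\Div\bigl(2\sigma^2\mu(\vartheta_\eps)Du_\eps\bigr)+\nabla p_\eps=\rho_\eps f-\vartheta_\eps g&&\text{in }\Oe,\\
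 &-\Div(\kappa_\eps\nabla\vartheta_\eps)=u_\eps\cdot g&&\text{in }\OO.
\end{aligned}\right.
\end{equation}
Here $(\nabla v)_{ij}=\partial_jv_i$ and $Dv$ is its symmetric part. The velocity vanishes on $\partial\Oe$. The temperature has mean zero and, in $\Omega$, zero flux through the wall. In the holes we extend velocities by zero and densities by a fixed lower bound $\rho_*>0$, without changing notation. The fields $f$ and $g=\nabla F$ are smooth on $\overline\OO$ and independent of time. The conductivity $\kappa_\eps$ equals $\kappa_f>0$ in $\Oe$ and $\kappa_s>0$ in $\He$. The viscosity is smooth, with $0<\mu_*\le\mu\le\mu^*$ and $L_\mu=\|\mu'\|_\infty<\infty$.

Let $(V^i,P^i)$ be the Stokes flow outside $T_0$ that vanishes on $\partial T_0$ and tends to the basis vector $\be_i$ at infinity. The resistance matrix $(M_0)_{ij}=\int\nabla V^i:\nabla V^j$ is symmetric and positive definite, with smallest eigenvalue $\lambda$ and largest eigenvalue $\Lambda$. The limit system is
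\begin{equation}\label{eq:limit}
 \partial_t\rho+u\cdot\nabla\rho=0,\quad \Div u=0,\quad
 \mu(\vartheta)M_0u+\nabla p=\rho f-\vartheta g,\quad -\kappa_f\Delta\vartheta=u\cdot g,
\end{equation}
with $\int\vartheta=0$, $\rho(0)=\rho_0$, and $u\cdot n=\partial_n\vartheta=0$ on $\partial\Omega$.

Unmarked spatial integrals and norms $\|\cdot\|_p$ refer to $\OO$, and $(\cdot,\cdot)$ is the $L^2$ product. Let $\V$ be the orthogonal complement of the gradients in $L^2(\OO;\R^3)$, and let $\PP$ be the projection onto $\V$. Let $\Test$ be the space of smooth solenoidal fields, with compact support if $\OO=\Omega$. For $v\in\V$ the function $v\cdot g$ has mean zero. We denote by $J_\eps v$ and $Jv$ the mean-zero temperatures generated by this source with conductivities $\kappa_\eps$ and $\kappa_f$. The operator $J:\V\to H^2$ is bounded, and we set $C_\infty=\|J\|_{\V\to L^\infty}$.

\begin{definition}[Reference solution]\label{def:ref}
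A reference solution is a solution of \eqref{eq:limit} on $[0,T]$ with
\[
 \rho\in L^\infty_tW^{1,\infty}_x,\qquad \rho_*\le\rho\le\rho^*,\qquad
 u\in L^\infty_tW^{2,6}_x\cap W^{1,\infty}_t\V,\qquad \vartheta=Ju .
\]
\end{definition}
This class contains the periodic and the bounded-domain reference solutions of \cite{PW}. We use the representatives that are continuous in time and write $m=\mu(\vartheta)$. By elliptic regularity, $\vartheta$ and $m$ belong to $L^\infty_tH^3_x\cap W^{1,\infty}_tL^\infty_x$. The density is Lipschitz in $(t,x)$.

Constants $C,c>0$ may depend on the fixed data, the reference solution and any fixed test fields. They never depend on $\eps$ or on the microscopic solution. The symbol $o(1)$ denotes a quantity that tends to zero with $\eps$, uniformly in time and in the microscopic solution. Throughout, $\eps$ is sufficiently small.

\subsection{Weak solutions}
Let $\Xe$ consist of the fields in $H^1(\OO;\R^3)$ that vanish on $\He$ and on $\partial\OO$. Let $\Ve\subset\V$ be its solenoidal subspace. Initial data are admissible if $\rho_*\le\rho_\eps^0\le\rho^*$ and $u_\eps^0$ lies in the $L^2$ closure of $\Ve$.

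\begin{definition}[Finite-energy weak solution]\label{def:weak}
A weak solution of \eqref{eq:micro} consists of a density $\rho_\eps\in C_tL^2_x$ with values in $[\rho_*,\rho^*]$, a velocity $u_\eps\in L^2_t\Ve$ and the temperature $\vartheta_\eps=J_\eps u_\eps$, subject to the following conditions. The fields $u_\eps$ and $\rho_\eps u_\eps$ are weakly continuous in $L^2$, and the initial data are attained. The continuity equation holds in the renormalized sense against tests that are smooth on $\overline\OO$. The momentum equation holds against smooth solenoidal tests that vanish on $\partial\Oe$. Finally,
\begin{equation}\label{eq:energy}
 \frac{\sigma^4}2\Bigl[\int\rho_\eps|u_\eps|^2\Bigr]_s^t
 +2\sigma^2\int_s^t\!\!\int\mu(\vartheta_\eps)|Du_\eps|^2
 \le\int_s^t\!\!\int(\rho_\eps f-\vartheta_\eps g)\cdot u_\eps
\end{equation}
for $s=0$ and almost every $t$. The solution satisfies the \emph{strong energy inequality} if, in addition, \eqref{eq:energy} holds for almost every $s$ and almost every $t>s$.
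\end{definition}

Since $\int\vartheta_\eps g\cdot u_\eps=\int\kappa_\eps|\nabla\vartheta_\eps|^2$, this is the notion of \cite[Definitions 1.1 and 1.2]{PW}. We quote two facts from that paper, both at fixed $\eps$.

First, weak solutions exist for all admissible data \cite[Appendices A.2 and A.3]{PW}. The Galerkin approximations used there obey the energy identity on every interval and converge strongly in $L^2$ at almost every time. Their limits therefore satisfy the strong energy inequality.

Second, if $U\in W^{1,\infty}_t\Ve$, then $U$ is an admissible test in the momentum equation and $|U|^2$ is admissible in the continuity equation \cite[Lemmas 4.1 and 4.2]{PW}. By polarization, so is the scalar product of two such fields.

\subsection{Main results}
We measure the error and the initial discrepancy as in \cite{PW}:
\begin{align*}
 \Err&=\sup_{t\le T}\|\rho_\eps-\rho\|_2^2+\|u_\eps-u\|_{L^2_tL^2_x}^2
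 +\|\vartheta_\eps-\vartheta\|_{L^2_tH^1_x}^2+\|\vartheta_\eps-\vartheta\|_{L^2_tL^\infty_x}^2,\\
 \Din&=\frac{\sigma^4}2\int_{\Oe}\rho_\eps^0|u_\eps^0-u(0)|^2+\frac12\|\rho_\eps^0-\rho_0\|_2^2 .
\end{align*}
The rate depends on whether the Darcy flow slips along a wall:
\begin{equation}\label{eq:delta}
 \delta=\begin{cases}
 \tau+\sigma^2&\text{in Case I: $\OO=\T$, or $u=0$ on $(0,T)\times\partial\Omega$},\\
 \tau+\sigma^{1/2}&\text{in Case II: $\OO=\Omega$ and $u\not\equiv0$ on $(0,T)\times\partial\Omega$}.
 \end{cases}
\end{equation}
The strength of the thermal feedback is measured by
\begin{equation}\label{eq:qstar}
 q_*=\frac{C_\infty B_0}{\mu_*\lambda^{1/2}},\qquad
 B_0=\frac{L_\mu}{\mu_*^{1/2}}\,\sup_{t\le T}\Bigl(\int mM_0u\cdot u\Bigr)^{1/2}.
\end{equation}

\begin{theorem}[Upper bound]\label{thm:upper}
Suppose that the reference solution satisfies $q_*<1$. Then there are $C,\eps_1>0$ such that, for $\eps<\eps_1$, every weak solution obeys
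\begin{equation}\label{eq:main}
 \Err\le C(\Din+\delta^2).
\end{equation}
\end{theorem}

The results of \cite[Corollary 1.6, Theorem 1.11, Corollary 1.12]{PW} have $\tau+\sigma^2$ in place of $\delta^2$ in Case I, and $\tau+\sigma$ in Case II. They require the absorption condition $\chi_0\le1/2$. Reference solutions are constructed there under a separate contraction condition $q_0\le1/2$. We recall these two numbers in Remark~\ref{rem:constants} and show that
\begin{equation}\label{eq:compare}
 q_*\le\min\{q_0,\chi_0/2\}.
\end{equation}
Thus Theorem~\ref{thm:upper} contains those convergence results. It also applies to every local solution constructed in \cite{PW}, with no further assumption.

The converse inequality requires no stability hypothesis.

\begin{theorem}[Lower bound]\label{thm:lower}
Suppose that the reference solution satisfies $\nabla u\not\equiv0$, and let $C_0>0$. Then there are $c,\eps_1>0$ such that, for $\eps<\eps_1$, every weak solution with $\Din\le C_0\delta^2$ obeys
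\[
 \Err\ge c\,\delta^2 .
\]
\end{theorem}

If $\rho_\eps^0=\rho_0$ in $\Oe$ and $u_\eps^0$ is bounded in $L^2$, then $\Din\le C(\sigma^4+\tau^3)\le C\delta^2$. The two theorems then determine the order of convergence.

\begin{corollary}[Exact rates]\label{cor:exact}
For such data, if $q_*<1$ and $\nabla u\not\equiv0$, then $c\eps^\gamma\le\Err^{1/2}\le C\eps^\gamma$, where
\[
 \gamma=\min\{\alpha-1,\,3-\alpha\}\ \text{ in Case I},\qquad
 \gamma=\min\{\alpha-1,\,(3-\alpha)/4\}\ \text{ in Case II}.
\]
\end{corollary}

In Case I the exponent of \cite{PW} is doubled for every $\alpha$. In Case II it is doubled for $\alpha\le7/5$, increased for $\alpha<5/3$, and shown to be optimal for $\alpha\ge5/3$. When $g=0$ we have $q_*=0$, so for data in the present class the isothermal rates of \cite{BOP} are improved as well.

Some hypothesis is needed for \eqref{eq:main}, as Remark~\ref{rem:examples} shows, but it need not be a smallness condition. On the fast time scale $t/\sigma^4$, velocity perturbations formally solve $\MM v'+\Aop v=0$, where the bounded operators $\MM(t),\Aop(t)$ on $\V$ are
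\begin{equation}\label{eq:operators}
 \MM v=\PP(\rho v),\qquad
 \Aop v=\PP\bigl(mM_0v+(Jv)\,(\mu'(\vartheta)M_0u+g)\bigr).
\end{equation}
We call the reference solution \emph{spectrally stable at time $t$} if $\nu\MM(t)+\Aop(t)$ is injective on the complexification of $\V$ whenever $\operatorname{Re}\nu\ge0$. This holds when $q_*<1$, and it can hold with $q_*$ arbitrarily large; see Remark~\ref{rem:examples}.

\begin{theorem}[Spectral stability criterion]\label{thm:spectral}
\textup{(i)} Suppose that the reference solution is spectrally stable at every $t\in[0,T]$. Then there are $\eta_0,c,C,\eps_1>0$ with the following property. If $\eps<\eps_1$ and
\begin{equation}\label{eq:near}
 \|u_\eps^0-u(0)\|_2+\|\rho_\eps^0-\rho_0\|_2\le\eta_0,
\end{equation}
then every weak solution satisfying the strong energy inequality obeys \eqref{eq:main} and, for all $t\in[0,T]$,
\begin{equation}\label{eq:pointwise}
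 \|u_\eps(t)-u(t)\|_2\le C\Bigl(\exp(-ct/\sigma^4)\,\|u_\eps^0-u(0)\|_2+\|\rho_\eps^0-\rho_0\|_2+\delta\Bigr).
\end{equation}
\textup{(ii)} Conversely, suppose that there are $\eta_0,c,C,\eps_1>0$ such that, for $\eps<\eps_1$, all admissible data satisfying \eqref{eq:near} give rise to some weak solution obeying \eqref{eq:pointwise}. Then the reference solution is spectrally stable at $t=0$.
\end{theorem}

The systems are autonomous. Hence stability at every $t_0\in[0,T)$ is necessary if \eqref{eq:pointwise} is to hold from every starting time. We take the reference solution as given, and we do not estimate the pressure.

Section~\ref{sec:heat} treats the temperature and Section~\ref{sec:lift} the Stokes lifting. Theorems~\ref{thm:upper}, \ref{thm:spectral} and~\ref{thm:lower} are proved in Sections~\ref{sec:upper}, \ref{sec:spectral} and~\ref{sec:lower}, respectively. The appendix deals with the cell problem.

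\section{Preliminaries and thermal estimates}\label{sec:heat}
We use the following standard facts from \cite[Chapter III]{Galdi}. The space $\Test$ is dense in $\V$, and it is $H^1$-dense in the solenoidal $H^1$ fields that vanish on $\partial\OO$. A bounded Lipschitz domain has a Bogovski\u\i{} operator $\mathcal B$, which is a right inverse of the divergence. It maps mean-zero $L^2$ functions boundedly to $H^1_0$, maps mean-zero $H^1_0$ functions boundedly to $H^2_0$, and satisfies
\begin{equation}\label{eq:bog}
 \|\nabla\mathcal B\Div G\|_2\le C\|\Div G\|_2,\qquad
 \|\mathcal B\Div G\|_2\le C\|G\|_2\qquad(G\in H^1_0).
\end{equation}
On the torus, $\mathcal B=\nabla\Delta^{-1}$ satisfies \eqref{eq:bog} for $G\in H^1$.

The estimate in \cite{PW} bounds the effect of the conducting holes by $\tau^{3/q}$ with $q>3$. We need the endpoint $\tau$. Write $\ZZ=H^1(\OO)\cap L^\infty(\OO)$.

\begin{lemma}\label{lem:heat}
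Let $3<p\le\infty$ and let $G\in L^p(\OO;\R^3)$ vanish outside $\He$. If $\psi\in H^1$ has mean zero and $\int\kappa_\eps\nabla\psi\cdot\nabla\phi=\int G\cdot\nabla\phi$ for all $\phi\in H^1$, then $\|\psi\|_\ZZ\le C_p\tau^{1-3/p}\|G\|_p$.
\end{lemma}
\begin{proof}
Assume $\|G\|_p=1$ and put $\gamma=\frac12-\frac1p>\frac16$. Then $\|G\|_{L^2(E)}\le|E\cap\He|^\gamma$ for every measurable $E$. The energy estimate gives $\|\psi\|_6\le C\|\psi\|_{H^1}\le C\tau^{3\gamma}$. Let $A_k=\{\psi>k\}$ and $k_0=\tau^{3\gamma-1/2}=\tau^{1-3/p}$. By Chebyshev's inequality, $|A_{k_0}|\le C\tau^3\le|\OO|/2$. For $k'>k\ge k_0$, testing with $(\psi-k)_+$ therefore gives
\[
 (k'-k)|A_{k'}|^{1/6}\le\|(\psi-k)_+\|_6\le C\|\nabla(\psi-k)_+\|_2\le C|A_k|^\gamma .
\]
Since $6\gamma>1$, Stampacchia's iteration \cite[Lemme 4.1]{Stampacchia} shows that $|A_k|=0$ for $k=k_0+C|A_{k_0}|^{\gamma-1/6}\le Ck_0$. The same argument applies to $-\psi$.
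\end{proof}

The function $(J_\eps-J)v$ solves this problem with $G=(\kappa_f-\kappa_\eps)\nabla Jv$. Taking $p=6$ for general $v$ and $p=\infty$ for $v=u(t)$, we obtain
\begin{equation}\label{eq:J}
 \|(J_\eps-J)v\|_\ZZ\le C\tau^{1/2}\|v\|_2\quad(v\in\V),\qquad
 \|(J_\eps-J)u(t)\|_\ZZ\le C\tau .
\end{equation}

\section{Correctors and the frozen Stokes lifting}\label{sec:lift}
Both geometries are handled together. We use the energy norm $\|\phi\|_\eps=\sigma\|\nabla\phi\|_2$. For $\phi\in\Ve$, integration by parts gives $\|\phi\|_\eps^2=2\sigma^2\|D\phi\|_2^2$.

\subsection{Cell correctors and comparison fields}
The next lemma is proved in Appendix~\ref{app:cell}. Brackets denote the average over one cell.

\begin{lemma}[Geometric estimates]\label{lem:cell}
\textup{(a)} There is an $\ell\mathbb Z^3$-periodic matrix field $W\in H^1_{\rm loc}$ whose columns $W^i$ are solenoidal and vanish on the holes. There are also periodic stresses $\Sigma^i=2DW^i-Q^iI$ with $\langle\Sigma^i\rangle=0$ and a constant matrix $M_\tau$ such that
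\begin{equation}\label{eq:cell}
 \sigma^2\int\Sigma^i:\nabla\zeta=\int M_\tau\be_i\cdot\zeta
\end{equation}
for every $\zeta\in\Xe$ that vanishes outside the complete cells. Moreover,
\begin{equation}\label{eq:cellbounds}
 |M_\tau-M_0|+\langle|W-I|^2\rangle^{1/2}\le C\tau,\qquad
 \langle|W|^6\rangle+\sigma^2\langle|\nabla W|^2+|\Sigma^i|^2\rangle\le C .
\end{equation}
\textup{(b)} We have $\|\phi\|_2\le C\|\phi\|_\eps$ for $\phi\in\Xe$, and
\begin{equation}\label{eq:poincare}
 \|\phi\|_2\le\lambda^{-1/2}(1+C\tau^{1/2})\|\phi\|_\eps\qquad(\phi\in\Ve).
\end{equation}
\textup{(c)} If $\zeta\in H^1(\OO;\R^3)$ vanishes on $\partial\OO$ and $\Div\zeta=0$ in $\He$, then there is $\mathcal R\zeta\in\Xe$ with
\[
 \Div\mathcal R\zeta=\Div\zeta,\qquad \|\mathcal R\zeta\|_\eps\le C(\sigma\|\nabla\zeta\|_2+\|\zeta\|_2).
\]
\end{lemma}

Part (b), Sobolev's inequality and interpolation give
\begin{equation}\label{eq:sobolev}
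 \|\phi\|_2+\sigma^{1/2}\|\phi\|_3+\sigma\|\phi\|_6\le C\|\phi\|_\eps\qquad(\phi\in\Xe).
\end{equation}
By counting cells, a periodic function $G$ satisfies $\|G\|_{L^2(S_r)}\le Cr^{1/2}\langle|G|^2\rangle^{1/2}$ for small $r\ge\ell$.

For the rest of this section, $v$ is either $u(t)$ or a fixed element of $\Test$. All estimates are uniform in $t$. On the torus, and for $v\in\Test$, no wall correction is needed and we set $b=0$ and $\varpi=0$. For $v=u(t)$ in $\Omega$, let $(r,h)=(4\ell,4\ell)$ in Case I and $(r,h)=(\sigma,1)$ in Case II. Then $|v|\le Ch$ on $S_r$, and
\begin{equation}\label{eq:varpi}
 \varpi:=hr^{1/2}+\sigma hr^{-1/2}\le C\delta .
\end{equation}
In Case I this follows from \eqref{eq:scales} and $\sigma\ell^{1/2}=(\sigma^2)^{3/4}\tau^{1/4}$.

\begin{lemma}[Wall correction]\label{lem:wall}
For $v=u(t)$ in $\Omega$ there is a Lipschitz solenoidal field $b$ that equals $v$ on $S_{r/2}$, vanishes outside $S_r$ and satisfies $|b|+r|\nabla b|\le Ch$.
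\end{lemma}
\begin{proof}
The nearest-point projection $\pi$ onto $\partial\Omega$ is of class $C^2$ on a fixed closed strip, and $v\in C^1(\overline\Omega)$. On that strip put $\Gamma_s(x)=\pi(x)+s(x-\pi(x))$ and
\[
 A(x)=\int_0^1\nabla\Gamma_s(x)^{\rm T}\bigl[v(\Gamma_s(x))\times(x-\pi(x))\bigr]\,ds .
\]
Apply the homotopy formula to the closed two-form $(\xi,\xi')\mapsto v\cdot(\xi\times\xi')$. Its pull-back by $\Gamma_0=\pi$ is zero, because $v\cdot n=0$. Hence $\curl A=v$. On $S_r$ we have $|A|\le Chr$ and $|\nabla A|\le C(h+r)\le Ch$. Let $\chi$ be a $C^2$ cutoff that equals one on $S_{r/2}$, vanishes outside $S_r$ and satisfies $|\nabla^j\chi|\le Cr^{-j}$ for $j\le2$. Then $b=\curl(\chi A)=\chi v+\nabla\chi\times A$ has the stated properties.
\end{proof}

In every case $v^\sharp=v-b$ is Lipschitz and solenoidal. It vanishes outside the complete cells and near the wall, since $r/2\ge2\ell$. The field $Wv^\sharp\in\Xe$ has the same divergence as $G=(W-I)v^\sharp$, namely $\sum_i(W^i-\be_i)\cdot\nabla v^\sharp_i$, and this divergence vanishes in the holes. We may therefore define the comparison field
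\[
 \CC v=Wv^\sharp-\mathcal R\mathcal B\Div G\in\Ve .
\]
By \eqref{eq:cellbounds} and Lemma~\ref{lem:wall}, $\|G\|_2\le C\tau$ and $\sigma\|\Div G\|_2\le C\tau(\sigma+\varpi)$. Both inequalities in \eqref{eq:bog}, together with Lemma~\ref{lem:cell}, now give
\begin{equation}\label{eq:comparison}
 \|\CC v-Wv^\sharp\|_\eps\le C\tau,\qquad
 \|\CC v-v\|_2\le C(\tau+\varpi),\qquad \|\CC v\|_\eps\le C .
\end{equation}

\subsection{Estimates for the frozen lifting}
The next estimate identifies the Brinkman term in the residual. We will need that term for the lower bound.

\begin{lemma}[Weighted residual]\label{lem:residual}
Let $m$ be bounded in $W^{2,6}$. For all $\phi\in\Ve$,
\begin{equation}\label{eq:residual}
 \Bigl|2\sigma^2\!\int m\,D\CC v:D\phi-\int mM_0v\cdot\phi-2\sigma^2\!\int m\,Dv:D\phi\Bigr|
 \le C(\tau+\ell+\varpi)\|\phi\|_\eps .
\end{equation}
In particular,
\begin{equation}\label{eq:residual2}
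 \Bigl|2\sigma^2\!\int m\,D\CC v:D\phi-\int mM_0v\cdot\phi\Bigr|\le C\delta\|\phi\|_\eps .
\end{equation}
\end{lemma}
\begin{proof}
Let $\omega\in W^{1,6}$. We have $\nabla(Wv^\sharp)=\sum_iv_i^\sharp\nabla W^i+W\nabla v^\sharp$, and $2DW^i:D\phi=\Sigma^i:\nabla\phi$ because $\Div\phi=0$. Taking $\zeta=\omega v_i^\sharp\phi$ in \eqref{eq:cell} gives the exact identity
\begin{equation}\label{eq:identity}
\begin{aligned}
 2\sigma^2\!\int\omega D(Wv^\sharp):D\phi
 ={}&\int\omega M_\tau v^\sharp\cdot\phi
 -\sigma^2\sum_i\int\Sigma^i\nabla(\omega v_i^\sharp)\cdot\phi\\
 &+2\sigma^2\!\int\omega\,(W\nabla v^\sharp):D\phi .
\end{aligned}
\end{equation}
By \eqref{eq:comparison}, replacing $\CC v$ with $Wv^\sharp$ in \eqref{eq:residual} costs $C\tau\|\phi\|_\eps$. We use \eqref{eq:identity} with $\omega=m$ and split its right-hand side according to $v^\sharp=v-b$. The three terms containing $b$ are supported in $S_r$. Their sum is at most
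\[
 C\bigl(hr^{1/2}+\sigma^2\cdot\sigma^{-1}r^{1/2}\cdot hr^{-1}+\sigma r^{1/2}\cdot hr^{-1}\bigr)\|\phi\|_\eps\le C\varpi\|\phi\|_\eps .
\]
In the first and third terms containing $v$, replacing $M_\tau$ by $M_0$ and $W$ by $I$ costs $C\tau\|\phi\|_\eps$.

The remaining term is a sum of integrals $\sigma^2\int\Sigma^i_{kj}\psi$ with $\psi=\phi_k\partial_j(mv_i)$. The function $\psi$ vanishes on $\partial\OO$, and we extend it by zero. It satisfies
\[
 \|\nabla\psi\|_2\le\|\nabla(mv)\|_\infty\|\nabla\phi\|_2+\|\nabla^2(mv)\|_3\|\phi\|_6\le C\sigma^{-1}\|\phi\|_\eps .
\]
Since $\langle\Sigma^i\rangle=0$, we may subtract the average of $\psi$ on each lattice cell. Poincar\'e's inequality on the cells bounds the term by $C\sigma^2\cdot\sigma^{-1}\cdot\ell\|\nabla\psi\|_2\le C\ell\|\phi\|_\eps$. This proves \eqref{eq:residual}. Finally, $|\int mDv:D\phi|\le C\|\phi\|_2$ after an integration by parts. Hence \eqref{eq:residual2} follows from \eqref{eq:scales} and \eqref{eq:varpi}.
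\end{proof}

From now on $m=\mu(\vartheta)$. Following \cite{PW}, define the lifting $w(t)\in\Ve$ by
\begin{equation}\label{eq:lift}
 2\sigma^2\int m\,Dw:D\phi=\int mM_0u\cdot\phi=\int(\rho f-\vartheta g)\cdot\phi\qquad(\phi\in\Ve).
\end{equation}
The second equality is Darcy's law.

\begin{proposition}[Frozen Stokes approximation]\label{prop:lift}
Uniformly in time,
\begin{equation}\label{eq:liftbounds}
 \|w-Wu^\sharp\|_\eps+\|w-u\|_2\le C\delta,\qquad \|w\|_\eps+\|\partial_tw\|_\eps\le C .
\end{equation}
For $\zeta,\phi,\psi\in\Ve$,
\begin{equation}\label{eq:trilinear}
\begin{aligned}
 \sigma^4\int|\zeta||\nabla\phi||\psi|&\le C\sigma^{3/2}\|\zeta\|_\eps\|\phi\|_\eps\|\psi\|_\eps,\\
 \sigma^4\int|w||\nabla\phi||\psi|&\le C\sigma^{1/2}\delta\,\|\phi\|_\eps\|\psi\|_\eps .
\end{aligned}
\end{equation}
For fixed $\varphi\in\Test$ and all $\omega\in W^{1,6}$,
\begin{equation}\label{eq:bilinear}
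 \Bigl|2\sigma^2\int\omega\,Dw:D\CC\varphi-\int\omega M_0u\cdot\varphi\Bigr|\le C(\delta+\sigma^{1/2})\|\omega\|_{W^{1,6}} .
\end{equation}
\end{proposition}
\begin{proof}
Take $\phi=w-\CC u$ in \eqref{eq:lift} and \eqref{eq:residual2}. This gives $\|w-\CC u\|_\eps\le C\delta$, and \eqref{eq:comparison} yields the bounds on $w$. Subtracting \eqref{eq:lift} at two times gives
\[
 \|w(t)-w(s)\|_\eps\le C\bigl(\|u(t)-u(s)\|_2+\|m(t)-m(s)\|_\infty\bigr)\le C|t-s| .
\]
For \eqref{eq:trilinear}, use H\"older's inequality with exponents $6,2,3$ and \eqref{eq:sobolev}. In the second line we also use $\sigma^2\le\delta$ and
\[
 \|w\|_6\le\|Wu^\sharp\|_6+C\sigma^{-1}\|w-Wu^\sharp\|_\eps\le C(1+\delta/\sigma).
\]
For \eqref{eq:bilinear}, replace $\CC\varphi$ by $W\varphi$ at cost $C\tau\|\omega\|_\infty$, and apply \eqref{eq:identity} with $v=\varphi$ and $\phi=w$. The first term equals $\int\omega M_0u\cdot\varphi+O(\delta\|\omega\|_\infty)$. The second is at most
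\[
 C\sigma^2\sum_i\|\Sigma^i\|_2\|\omega\|_{W^{1,6}}\|w\|_3\le C\sigma^{1/2}\|\omega\|_{W^{1,6}},
\]
and the third is at most $C\sigma\|\omega\|_\infty$.
\end{proof}

For $m=1$, the field $w$ is the normalized solution of the stationary Stokes problem. Thus \eqref{eq:liftbounds} replaces $\tau^{1/2}$ by $\tau$ in the velocity estimate of \cite{JLP}, in the present geometry.

\section{Quantitative homogenization}\label{sec:upper}
\subsection{Relative-energy framework}
For a weak solution put
\[
 e=u_\eps-w,\quad d=\rho_\eps-\rho,\quad z=\vartheta_\eps-\vartheta,\quad
 \mu_\eps=\mu(\vartheta_\eps),\quad X=\|e\|_\eps,\quad \KK=\frac12\int\rho_\eps|e|^2 .
\]
Then $\|e\|_2\le CX$ and $\sigma^4\KK(0)\le C(\Din+\delta^2)$. We have $z=J_\eps e+J_\eps(w-u)+(J_\eps-J)u$. Hence \eqref{eq:J} and \eqref{eq:liftbounds} give
\begin{equation}\label{eq:z}
 \|z-J_\eps e\|_\ZZ\le C\delta,\qquad
 \|z-Je\|_\ZZ\le C(\tau^{1/2}X+\delta),\qquad \|z\|_\ZZ\le C(X+\delta).
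\end{equation}

The $L^2$ norms of $\rho_\eps$ and $\rho$ are conserved. Testing the microscopic continuity equation with the Lipschitz function $\rho$, and using $\int\rho(u_\eps-u)\cdot\nabla\rho=0$, we find
\[
 \frac{d}{dt}\frac12\|d\|_2^2=-\int d\,(u_\eps-u)\cdot\nabla\rho .
\]
Therefore
\begin{equation}\label{eq:density}
 \|d(t)\|_2\le\|d(0)\|_2+C\int_0^t(\|e\|_2+\delta).
\end{equation}

\begin{lemma}[Relative-energy inequality]\label{lem:rei}
For every reference solution and every pair $s<t$ for which \eqref{eq:energy} holds,
\begin{equation}\label{eq:rei}
 \sigma^4[\KK]_s^t+(\mu_*-o(1))\int_s^tX^2\le\int_s^t\bigl(B_0\|Je\|_\infty+C\|d\|_2+C\delta\bigr)X .
\end{equation}
Consequently, with a constant $C_1$ independent of $\eps$,
\begin{equation}\label{eq:garding}
 \sigma^4[\KK]_s^t+\frac{\mu_*}2\int_s^tX^2\le\int_s^t\bigl(C_1\|Je\|_2^2+C\|d\|_2^2+C\delta^2\bigr).
\end{equation}
\end{lemma}
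\begin{proof}
From \eqref{eq:energy} subtract the momentum equation tested with $w$, and add the continuity equation tested with $\sigma^4|w|^2/2$. Write $\mu_\eps Du_\eps=\mu_\eps De+(\mu_\eps-m)Dw+mDw$ and use \eqref{eq:lift} with $\phi=e$. The result is
\begin{align*}
 \sigma^4[\KK]_s^t+2\sigma^2\int_s^t\!\!\int\mu_\eps|De|^2
 \le{}&\int_s^t\!\!\int(df-zg)\cdot e-2\sigma^2\int_s^t\!\!\int(\mu_\eps-m)Dw:De\\
 &-\sigma^4\int_s^t\!\!\int\rho_\eps(\partial_tw+u_\eps\cdot\nabla w)\cdot e .
\end{align*}
The dissipation is at least $\mu_*X^2$. Since $\int(J_\eps e)g\cdot e=\int\kappa_\eps|\nabla J_\eps e|^2\ge0$, estimate \eqref{eq:z} bounds the force term above by $C(\|d\|_2+\delta)X$. Writing $u_\eps=e+w$ and using \eqref{eq:liftbounds} and \eqref{eq:trilinear}, we bound the inertial term by $C\sigma^{3/2}X^2+C\delta X$.

For the viscosity term, \eqref{eq:lift} with $\phi=w$ gives
\[
 \mu_*\|w\|_\eps^2\le\int mM_0u\cdot w\le\int mM_0u\cdot u+C\delta .
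\]
This term is therefore at most $L_\mu\|z\|_\infty\|w\|_\eps X\le(B_0+o(1))\|z\|_\infty X$. The second estimate in \eqref{eq:z} and $\|Je\|_\infty\le CX$ now give \eqref{eq:rei}. Finally,
\[
 \|Je\|_\infty\le C\|Je\|_2^{1/4}\|Je\|_{H^2}^{3/4}\le C\|Je\|_2^{1/4}X^{3/4},
\]
and \eqref{eq:garding} follows by Young's inequality.
\end{proof}

\subsection{Stability and convergence rates}
We isolate the Gronwall step, since it is used twice.

\begin{lemma}\label{lem:close}
Let $t_*\le T$. Suppose that $\int_0^tX^2\le C(\Din+\delta^2)+C\int_0^t\|d\|_2^2$ for almost every $t<t_*$. Then
\[
 \sup_{t\le t_*}\|d\|_2^2+\int_0^{t_*}\bigl(X^2+\|u_\eps-u\|_2^2+\|z\|_\ZZ^2\bigr)\le C'(\Din+\delta^2),
\]
with $C'$ independent of $t_*$.
\end{lemma}
\begin{proof}
Put $N(t)=\int_0^tX^2$. By \eqref{eq:density}, $\|d(t)\|_2^2\le C(\Din+\delta^2+N(t))$. Inserting this in the hypothesis and applying Gronwall's lemma, we get $N(t_*)\le C(\Din+\delta^2)$. The other terms are controlled by \eqref{eq:liftbounds} and \eqref{eq:z}.
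\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The sharp constant in \eqref{eq:poincare} gives
\[
 B_0\|Je\|_\infty X\le B_0C_\infty\|e\|_2X\le(q_*+o(1))\mu_*X^2 .
\]
Since $q_*<1$, this term is absorbed in \eqref{eq:rei} with $s=0$. Young's inequality then gives the hypothesis of Lemma~\ref{lem:close} with $t_*=T$.
\end{proof}

\begin{remark}[Comparison of the hypotheses]\label{rem:constants}
With $H_0=\rho^*\|f\|_2$, the numbers used in \cite{PW} are
\[
 q_0=\frac{\Lambda L_\mu C_\infty H_0}{\mu_*^2\lambda^2},\qquad
 \chi_0=\frac{\Lambda C_P^2\mu^*L_\mu C_gH_0}{\mu_*^3\lambda}.
\]
Here $C_g\ge C_\infty$ bounds the $L^2\to L^\infty$ norm of the temperature map for all conductivities between $\kappa_f$ and $\kappa_s$. The constant $C_P$ is independent of $\eps$ and satisfies $\|\phi\|_2\le C_P\sigma\|D\phi\|_2$ on $\Ve$.

Testing \eqref{eq:limit} with $u$ gives $\int mM_0u\cdot u\le H_0\|u\|_2$, and hence $\int mM_0u\cdot u\le H_0^2/(\mu_*\lambda)$. Thus
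\[
 q_*\le\frac{L_\mu C_\infty H_0}{\mu_*^2\lambda}=\frac\lambda\Lambda\,q_0 .
\]
Next take $\phi=\CC\varphi$ with $0\ne\varphi\in\Test$. By \eqref{eq:residual2} with $m=1$, we have $2\sigma^2\|D\phi\|_2^2\to\int M_0\varphi\cdot\varphi$. Since $\|\phi\|_2\to\|\varphi\|_2$, this forces $\Lambda C_P^2\ge2$. Therefore $\chi_0\ge2q_*$, and \eqref{eq:compare} is proved.
\end{remark}

\section{Spectral stability}\label{sec:spectral}
The operators \eqref{eq:operators} are norm continuous in $t$, because $\rho,\vartheta\in C_tL^\infty_x$, $u\in C_tL^2_x$ and $J$ maps $\V$ to $L^\infty$. The operator $\MM$ is self-adjoint and $\MM\ge\rho_*$.

\subsection{Linearized dynamics and a finite-rank correction}
We first show that each fixed mode of the error follows the linearized equation.

\begin{lemma}[Evolution of a fixed mode]\label{lem:mode}
Fix $\varphi\in\Test$. For every weak solution, $y(t)=\int\rho_\eps e\cdot\CC\varphi$ is absolutely continuous, $|y|\le C\|e\|_2$, and
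\begin{align}
 |y-(\MM e,\varphi)|&\le C(\|d\|_2+\tau)\|e\|_2,\label{eq:mode1}\\
 |\sigma^4y'+(\Aop e,\varphi)|&\le C(\|d\|_2+\delta+X^2)+o(1)X .\label{eq:mode2}
\end{align}
\end{lemma}
\begin{proof}
Write $\varphi_\eps=\CC\varphi$. The first two bounds follow from $\|\varphi_\eps-\varphi\|_2\le C\tau$ and $\varphi\in L^\infty$. Test the momentum equation with $\varphi_\eps$ and the continuity equation with $w\cdot\varphi_\eps$. Together with \eqref{eq:lift}, this gives
\begin{align*}
 \sigma^4y'={}&\sigma^4\int\rho_\eps\bigl[(u_\eps\cdot\nabla\varphi_\eps)\cdot e-(\partial_tw+u_\eps\cdot\nabla w)\cdot\varphi_\eps\bigr]
 +\int(df-zg)\cdot\varphi_\eps\\
 &-2\sigma^2\int\mu_\eps De:D\varphi_\eps-2\sigma^2\int(\mu_\eps-m)Dw:D\varphi_\eps .
\end{align*}
Call a term negligible if it is bounded by the right-hand side of \eqref{eq:mode2}. The first integral is negligible by \eqref{eq:liftbounds} and \eqref{eq:trilinear}. By \eqref{eq:z}, the second equals $-\int(Je)g\cdot\varphi$ up to a negligible term. In the third, replacing $\mu_\eps$ by $m$ costs $C\|z\|_\infty X\le C(X^2+\delta X)$. By \eqref{eq:residual2}, what remains is $-\int mM_0e\cdot\varphi+O(\delta X)$.

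For the last integral, note that $|\mu(\vartheta+z)-\mu(\vartheta)-\mu'(\vartheta)z|\le C|z|^2$. For $|z|\le1$ this is Taylor's formula on a compact interval, and for $|z|>1$ it follows from $L_\mu<\infty$. With $\omega=\mu'(\vartheta)Je$, estimate \eqref{eq:z} gives
\[
 \|\mu_\eps-m-\omega\|_\infty\le C(X^2+\tau^{1/2}X+\delta),\qquad \|\omega\|_{W^{1,6}}\le CX .
\]
By \eqref{eq:bilinear}, the last integral is therefore $-\int\mu'(\vartheta)(Je)M_0u\cdot\varphi$ up to a negligible term. The three main terms add up to $-(\Aop e,\varphi)$.
\end{proof}

Under spectral stability, finitely many modes compensate the term $C_1\|Je\|_2^2$ in \eqref{eq:garding}.

\begin{lemma}[Finite-rank Lyapunov form]\label{lem:lyapunov}
Assume spectral stability at every $t\in[0,T]$, and let $C_1,\eta>0$. There are $\varphi_1,\dots,\varphi_N\in\Test$ and nonnegative symmetric matrices $G(t)$, of class $C^1$ on $[0,T]$, such that
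\[
 \sum_{i,j}G_{ij}(t)\,(\MM v,\varphi_i)(\Aop v,\varphi_j)\ge C_1\|Jv\|_2^2-\eta\|v\|_2^2\qquad(v\in\V,\ t\in[0,T]).
\]
\end{lemma}
\begin{proof}
For $\operatorname{Re}\nu\ge0$, the operator $\nu\MM+\Aop$ is the sum of the coercive operator $\nu\MM+\PP mM_0$ and a compact operator. It is injective by assumption, hence invertible. Thus the bounded operator $L(t)=\Aop\MM^{-1}$ has its spectrum in the open right half-plane.

For each $t_0$ there is therefore $s_0>0$ with $\|\exp(-s_0L(t_0))\|<1/2$, and this inequality persists for $t$ near $t_0$. By compactness of $[0,T]$, we get $\|\exp(-sL(t))\|\le C\exp(-cs)$ for all $s\ge0$ and all $t$.

The operator $\mathscr N=J\MM^{-1}:\V\to L^2$ is compact. Hence
\[
 \mathscr G(t)=2C_1\int_0^\infty\exp(-sL^*)\,\mathscr N^*\mathscr N\exp(-sL)\,ds
\]
is compact, nonnegative and norm continuous in $t$. It solves $L^*\mathscr G+\mathscr GL=2C_1\mathscr N^*\mathscr N$. Evaluating this identity at $\MM v$ gives $(\mathscr G\MM v,\Aop v)=C_1\|Jv\|_2^2$.

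Choose an orthonormal basis $(\varphi_i)$ of $\V$ contained in $\Test$, and let $\Pi_N$ project onto its first $N$ elements. The family $\{\mathscr G(t)\}$ is a norm-compact set of compact operators. Hence $\Pi_N\mathscr G\Pi_N\to\mathscr G$ in norm, uniformly in $t$. Take $N$ large and mollify the nonnegative matrix $(\mathscr G(t)\varphi_i,\varphi_j)_{i,j\le N}$ in time at a small scale.
\end{proof}

\subsection{Sufficiency and necessity}
\begin{proof}[Proof of Theorem~\ref{thm:spectral}\textup{(i)}]
Apply Lemma~\ref{lem:lyapunov} with the constant $C_1$ of \eqref{eq:garding} and with $\eta$ so small that $\eta\|e\|_2^2\le\mu_*X^2/8$. Let $y=(y_1,\dots,y_N)$ be the modes associated with $\varphi_1,\dots,\varphi_N$, and put
\[
 \Phi=\KK+\tfrac12Gy\cdot y,\qquad\text{so that}\qquad \frac{\rho_*}2\|e\|_2^2\le\Phi\le C\|e\|_2^2 .
\]
Lemmas~\ref{lem:mode} and~\ref{lem:lyapunov} give
\[
 \frac{\sigma^4}2(Gy\cdot y)'\le-C_1\|Je\|_2^2+\Bigl(\frac{\mu_*}8+o(1)\Bigr)X^2
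 +C\|e\|_2(\|d\|_2+\delta+X^2)+C\|d\|_2\|e\|_2^2 .
\]
We add this to \eqref{eq:garding} and use Young's inequality, including $\|d\|_2\|e\|_2^2\le\|d\|_2^2+C\|e\|_2^2X^2$. For $s=0$ and for almost every $s$, and for almost every $t>s$, we obtain
\begin{equation}\label{eq:Phi}
 \sigma^4[\Phi]_s^t+\int_s^t\Bigl(\frac{\mu_*}4-C_2\bigl(\|e\|_2+\|e\|_2^2\bigr)\Bigr)X^2\le C\int_s^t(\|d\|_2^2+\delta^2).
\end{equation}

Fix $\eta_1>0$ with $C_2(\eta_1+\eta_1^2)\le\mu_*/8$. Let $t_*\in[0,T]$ be maximal such that $\|e\|_2\le\eta_1$ almost everywhere on $(0,t_*)$. Since $\Phi(0)\le C\KK(0)$, inequality \eqref{eq:Phi} with $s=0$ shows that Lemma~\ref{lem:close} applies on $(0,t_*)$. In particular $\|d\|_2^2\le C(\Din+\delta^2)$ there.

Since $\Phi\le CX^2$, inequality \eqref{eq:Phi} for almost every $s$ now gives
\[
 \sigma^4\Phi'+c\Phi\le C(\Din+\delta^2)
\]
in distributions on $(0,t_*)$. The case $s=0$ gives $\operatorname{ess\,lim\,sup}_{t\to0}\Phi(t)\le\Phi(0)$. Hence
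\begin{equation}\label{eq:decay}
 \Phi(t)\le\exp(-ct/\sigma^4)\Phi(0)+C(\Din+\delta^2)\qquad\text{for almost every }t<t_* .
\end{equation}

Under \eqref{eq:near} we have $\Phi(0)+\Din\le C(\eta_0^2+\delta^2)$. We choose $\eta_0$ and $\eps_1$ so small that $\Phi(0)+C(\Din+\delta^2)\le\rho_*\eta_1^2/4$. Suppose that $t_*<T$. Apply \eqref{eq:Phi} from $s=0$ if $t_*=0$, and otherwise from a time $s<t_*$ close to $t_*$ at which it and \eqref{eq:decay} are valid. For fixed $\eps$, all integrands in \eqref{eq:Phi} belong to $L^1(0,T)$. Hence $\Phi\le\rho_*\eta_1^2/2$, and so $\|e\|_2\le\eta_1$, almost everywhere on an interval extending beyond $t_*$. This contradicts maximality.

Thus $t_*=T$, and Lemma~\ref{lem:close} gives \eqref{eq:main}. Under \eqref{eq:near} we also have $\Din\le C\sigma^4+\|d(0)\|_2^2$. So \eqref{eq:decay} and \eqref{eq:liftbounds} give \eqref{eq:pointwise} for almost every $t$. Weak continuity of $u_\eps$ extends it to every $t$.
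\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}\textup{(ii)}]
Fix $\psi\in\Test$ and put $\eta=\delta^{1/2}$. Take $\rho_\eps^0=\rho_0$ in $\Oe$ and $u_\eps^0=w(0)+\eta\,\CC\psi$. These data satisfy \eqref{eq:near} for small $\eps$, and $\|d(0)\|_2\le C\tau^{3/2}$. For the solution given by the hypothesis, set $v_\eps(s)=\eta^{-1}e(\sigma^4s)$. Then $v_\eps(0)\to\psi$ in $L^2$. By \eqref{eq:pointwise},
\begin{equation}\label{eq:veps}
 \|v_\eps(s)\|_2\le C\exp(-cs)\|\psi\|_2+o(1),
\end{equation}
where $C$ and $c$ do not depend on $\psi$.

Fix $s_1>0$ and let constants depend on $s_1$ and $\psi$. For $t\le\sigma^4s_1$, estimate \eqref{eq:density} gives $\|d(t)\|_2\le C\delta$. Then \eqref{eq:garding}, started at time zero, gives $\int_0^{s_1}X(\sigma^4s)^2\,ds\le C\eta^2$. Divide \eqref{eq:mode1} and \eqref{eq:mode2} by $\eta$ and integrate the latter in $s$. For $\varphi\in\Test$ and $s\le s_1$ we get
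\[
 (\MM(\sigma^4s)v_\eps(s),\varphi)=(\MM(0)\psi,\varphi)-\int_0^s(\Aop(\sigma^4s')v_\eps(s'),\varphi)\,ds'+o(1).
\]
Every weak-$*$ limit of $v_\eps$ in $L^\infty(0,s_1;\V)$ therefore equals $\exp(-s\MM(0)^{-1}\Aop(0))\psi$. By \eqref{eq:veps} and density of $\Test$,
\[
 \|\exp(-s\MM(0)^{-1}\Aop(0))\|\le C\exp(-cs)\qquad(s\ge0).
\]
A nonzero solution of $\nu\MM(0)v+\Aop(0)v=0$ is multiplied by $\exp(\nu s)$ under this semigroup. Hence $\operatorname{Re}\nu<0$.
\end{proof}

\begin{remark}[Examples]\label{rem:examples}
If $\Aop(t)$ is coercive, the reference solution is spectrally stable at $t$. We have $\int(Jv)g\cdot v=\kappa_f\|\nabla Jv\|_2^2\ge0$, so the Cauchy--Schwarz inequality gives $(\Aop v,v)\ge\mu_*(1-q_*)\int M_0v\cdot v$. Thus $q_*<1$ implies spectral stability.

Now let $\OO=\T$, let $T_0$ be a ball, so that $M_0=\lambda I$, and let $\rho\equiv\rho_*=\rho^*=1$. Take $F=2\pi\kappa_fN\sin2\pi x_1$ with $N>0$. Then $J\be_1=N\cos2\pi x_1$. For $U>0$, the field $u=U\be_1$ is a stationary solution of \eqref{eq:limit} for the constant force $f=\Psi(U)\be_1$, where
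\[
 \Psi(U)=\lambda U\int_0^1\mu(UN\cos2\pi x_1)\,dx_1+2\pi^2\kappa_fN^2U .
\]
Moreover, $\MM$ is the identity and $\Aop\be_1=\Psi'(U)\be_1$.

\emph{Stability with large coupling.} Let $\mu$ be nonconstant and $\lambda L_\mu^2U^2<16\pi^2\kappa_f\mu_*$. Then
\[
 (\Aop v,v)\ge\lambda\mu_*\|v\|_2^2-\lambda L_\mu U\|Jv\|_2\|v\|_2+4\pi^2\kappa_f\|Jv\|_2^2\ge c\|v\|_2^2
\]
for every $N$. On the other hand, $q_*\ge L_\mu UN/\mu_*$, which tends to infinity with $N$.

\emph{Failure of the estimates.} Let $N=1$ and $1\le\mu\le K$, with $\mu=K$ on $[-1,1]$ and $\mu=1$ outside $[-1.1,1.1]$. Then $\Psi(1)\ge\lambda K$. Since $\frac4\pi\arcsin0.55<\frac34$, we have $\Psi(2)\le\frac34\lambda K+2\lambda+4\pi^2\kappa_f$. For large $K$ it follows that $\Psi(2)<\Psi(1)$. Hence $\Psi'(U)<0$ for some $U\in(1,2)$, and \eqref{eq:pointwise} fails for that solution. Also $\Psi(U_1)=\Psi(2)$ for some $U_1\in(0,1)$, so two different reference solutions share the same force and density. The data $\rho_\eps^0=1$, $u_\eps^0=0$ give $\Din\to0$ for both. Therefore \eqref{eq:main} cannot hold for both.
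\end{remark}

\section{Lower bounds}\label{sec:lower}
The three contributions to $\delta$ are detected separately. We use the momentum equation in the form
\begin{equation}\label{eq:test}
\begin{aligned}
 \int_0^T\!\chi\int(\rho_\eps f-\vartheta_\eps g)\cdot\phi
 ={}&2\sigma^2\int_0^T\!\chi\int\mu_\eps Du_\eps:D\phi\\
 &-\sigma^4\int_0^T\!\!\int\rho_\eps\bigl(\chi'u_\eps\cdot\phi+\chi\,u_\eps\otimes u_\eps:\nabla\phi\bigr),
\end{aligned}
\end{equation}
where $\phi\in\Ve$ and $\chi\in C_c^\infty(0,T)$. For $\varphi\in\Test$ we write
\[
 I_1=\int_0^T\!\chi\int mM_0u\cdot\varphi=\int_0^T\!\chi\int(\rho f-\vartheta g)\cdot\varphi,\qquad
 I_2=2\int_0^T\!\chi\int m\,Du:D\varphi .
\]

The first bound comes from a test field that flows between the holes without touching them.

\begin{lemma}[The dilution error]\label{lem:tau}
If $u\not\equiv0$, then every weak solution satisfies $\Err\ge c\tau^2$ for small $\eps$.
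\end{lemma}
\begin{proof}
We may assume $\Err\le\tau^2$. By density of $\Test$ and continuity in time, we can fix $\chi$ and $\varphi$ with $I_1\ne0$. For a complete cell with centre $x_k$, put
\[
 A_k(x)=\int_0^1s\,\varphi(x_k+s(x-x_k))\times(x-x_k)\,ds .
\]
Then $\curl A_k=\varphi$. On the cell, $|A_k|\le C\ell$ and the derivatives of $A_k$ are bounded. Let $\xi_k=\xi((\cdot-x_k)/\ell)$, where $\xi\in C_c^\infty(B_{1/4})$ equals one on $B_{1/8}$. The field
\[
 \phi=\varphi-\curl\sum_k\xi_kA_k
\]
is smooth and solenoidal. It vanishes near the holes and near the wall, and $|\nabla^j\phi|\le C\ell^{-j}$ for $j=0,1,2$. We insert it in \eqref{eq:test}.

Since $\rho f-\vartheta g$ is Lipschitz, the left-hand side is $I_1+O(\tau+\ell)$. The term with $\chi'$ is $O(\sigma^4)$. We have $\|\rho_\eps u_\eps\otimes u_\eps-\rho u\otimes u\|_{L^1_{t,x}}\le C\tau$, and $\rho u\otimes u$ is Lipschitz. After an integration by parts, the convective term is therefore $O(\sigma^4\tau/\ell+\sigma^4)=O(\sigma^2\ell+\sigma^4)$. For the viscous term, write
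\[
 \int\mu_\eps Du_\eps:D\phi=-\int(u_\eps-u)\cdot\Div(\mu_\eps D\phi)-\int\Div(\mu_\eps Du)\cdot\phi .
\]
As $\nabla\mu_\eps$ is bounded in $L^2_{t,x}$, the viscous term is at most $C\sigma^2(\ell^{-2}\Err^{1/2}+1)$. Since $\sigma^2\ell^{-2}=\tau^{-1}$, we conclude that $|I_1|\le C\tau^{-1}\Err^{1/2}+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $\Err\le\delta^2$. Inequality \eqref{eq:garding} holds without any stability hypothesis. Together with $\Din\le C_0\delta^2$ and $\|e\|_2\le\|u_\eps-u\|_2+C\delta$, it gives
\begin{equation}\label{eq:Xsmall}
 \int_0^TX^2\le C\delta^2,\qquad \int_0^T\|u_\eps\|_\eps^2\le C .
\end{equation}

\emph{Case I.} Let $\theta\in(0,1]$ be a constant to be fixed. If $\tau\ge\theta\sigma^2$, Lemma~\ref{lem:tau} gives the claim. Assume therefore that $\tau\le\theta\sigma^2$. Then $\ell\le\theta^{1/2}\sigma^2$ and $\delta\le2\sigma^2$.

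At some time $t_0$ we have $\int m|Du|^2\ge\frac{\mu_*}2\|\nabla u\|_2^2>0$. In Case I, $u(t_0)$ is an $H^1$ limit of fields in $\Test$, and $u\in C_tH^1_x$ by interpolation. We can thus fix $\chi$ and $\varphi$ with $I_2\ne0$. Take $\phi=\CC\varphi$ in \eqref{eq:test}.

The left-hand side is $I_1+O(\Err^{1/2}+\tau)$. By \eqref{eq:trilinear} and \eqref{eq:Xsmall}, the inertial terms are $O(\sigma^4+\sigma^{1/2}\delta)=O(\sigma^{5/2})$. In the viscous term, replacing $\mu_\eps$ by $m$ costs $C\Err^{1/2}$. We then apply \eqref{eq:residual} with $v=\varphi$, $\varpi=0$ and test field $u_\eps$. The viscous term becomes
\[
 \int_0^T\!\chi\int\bigl(mM_0\varphi\cdot u_\eps+2\sigma^2m\,D\varphi:Du_\eps\bigr)+O(\Err^{1/2}+\tau+\ell)
 =I_1+\sigma^2I_2+O(\Err^{1/2}+\tau+\ell).
\]
In the last step we integrated by parts in $\int mD\varphi:D(u_\eps-u)$. The terms $I_1$ cancel, and
\[
 \sigma^2|I_2|\le C\bigl(\Err^{1/2}+\theta^{1/2}\sigma^2+\sigma^{5/2}\bigr),
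\]
with $C$ independent of $\theta$. Fixing $\theta$ small gives $\Err\ge c\sigma^4\ge c\delta^2/4$ for small $\eps$.

\emph{Case II.} By Lemma~\ref{lem:tau} we may assume $\tau\le\sigma^{1/2}$, so that $\delta\le2\sigma^{1/2}$. Since $u^\sharp=0$ on $S_{\sigma/2}$, estimate \eqref{eq:liftbounds} gives $\sigma\|\nabla u_\eps\|_{L^2(S_{\sigma/2})}\le X+C\delta$. Let $0<\theta\le1/2$. The field $u_\eps$ vanishes on the wall, so integration along the normals and \eqref{eq:Xsmall} give
\[
 \|u_\eps\|_{L^2((0,T)\times S_{\theta\sigma})}\le C\theta\sigma\|\nabla u_\eps\|_{L^2((0,T)\times S_{\theta\sigma})}\le C\theta\sigma^{1/2}.
\]
The reference velocity is Lipschitz in space. Hence, for small $\eps$,
\[
 \|u\|_{L^2((0,T)\times S_{\theta\sigma})}\ge\tfrac12(\theta\sigma)^{1/2}\|u\|_{L^2((0,T)\times\partial\Omega)} .
\]
The last norm is positive in Case II. Thus $\Err^{1/2}\ge(c\theta^{1/2}-C\theta)\sigma^{1/2}$, and a small fixed $\theta$ completes the proof.
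\end{proof}

\appendix
\section{The periodic cell problem}\label{app:cell}
We prove Lemma~\ref{lem:cell}. Until the final rescaling, norms and integrals refer to the unit cell $Y$. Let $T_\tau=\tau\overline{T_0}$, let $\mathcal X$ consist of the fields in $H^1(Y)$ that vanish on $T_\tau$, and write $\bar\phi=\int_Y\phi$. Evaluating the inequality $\|\phi-\bar\phi\|_6\le C\|\nabla\phi\|_2$ on the hole gives
\begin{equation}\label{eq:A1}
 \tau^{1/2}|\bar\phi|\le C\|\nabla\phi\|_2\qquad(\phi\in\mathcal X).
\end{equation}

\medskip\noindent\emph{The restriction operator.} This is a form of the classical construction in \cite{Allaire}. Let $\chi\in C_c^\infty(B_{1/2})$ equal one near $\overline{T_0}$, and set $\chi_\tau=\chi(\cdot/\tau)$ and $E=B_{\tau/2}\setminus T_\tau$. If $\zeta\in H^1(Y)$ and $\Div\zeta=0$ in $T_\tau$, then $\Div(\chi_\tau\zeta)$ has mean zero on $E$. Define
\[
 \mathcal R\zeta=(1-\chi_\tau)\zeta+\mathcal B_E\Div(\chi_\tau\zeta),
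\]
where $\mathcal B_E$ is the Bogovski\u\i{} operator of $E$, whose norm is invariant under dilation. Then $\mathcal R\zeta\in\mathcal X$, $\Div\mathcal R\zeta=\Div\zeta$, and $\mathcal R\zeta=\zeta$ outside $B_{\tau/2}$. Also $\tau^{-1}\|\zeta\|_{L^2(B_{\tau/2})}\le C(\|\zeta-\bar\zeta\|_6+\tau^{1/2}|\bar\zeta|)$, so
\begin{equation}\label{eq:A2}
 \|\nabla\mathcal R\zeta\|_2\le C(\|\nabla\zeta\|_2+\tau^{1/2}\|\zeta\|_2).
\end{equation}
Composing $\mathcal R$ with the Bogovski\u\i{} operator of $Y$ gives a right inverse of the divergence. It maps mean-zero functions in $L^2(Y\setminus T_\tau)$ to $\mathcal X\cap H^1_0(Y)$, with a bound independent of $\tau$.

\medskip\noindent\emph{An approximate solution.} All constructions below are linear in $\xi\in\R^3$, and estimates are stated for $|\xi|,|\xi'|\le1$. Put $(V_\xi,P_\xi)=\sum_i\xi_i(V^i,P^i)$, extended by zero into $T_0$. For $|y|\ge1$ these fields satisfy $|\nabla^j(V_\xi-\xi)|\le C_j|y|^{-1-j}$ and $|\nabla^jP_\xi|\le C_j|y|^{-2-j}$; see \cite[Chapter V]{Galdi}. Let $\chi_1\in C_c^\infty(B_{1/4})$ equal one near $\overline{B_{1/8}}$, and define
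\[
 \hat w_\xi=\xi+\chi_1\bigl(V_\xi(\cdot/\tau)-\xi\bigr)-\beta_\xi,\qquad
 \hat q_\xi=\tau^{-1}\chi_1P_\xi(\cdot/\tau).
\]
Here $\beta_\xi\in H^2_0(B_{1/4}\setminus\overline{B_{1/8}})$ is the Bogovski\u\i{} solution of $\Div\beta_\xi=\nabla\chi_1\cdot(V_\xi(\cdot/\tau)-\xi)$. This source has mean zero, because $V_\xi-\xi$ has no flux through spheres, and $\|\beta_\xi\|_{H^2}\le C\tau$. Thus $\hat w_\xi\in\mathcal X$ is solenoidal and constant near $\partial Y$. The decay estimates give
\begin{equation}\label{eq:A3}
 \|\hat w_\xi-\xi\|_2\le C\tau,\qquad
 \int\nabla\hat w_\xi:\nabla\hat w_{\xi'}=\tau M_0\xi\cdot\xi'+O(\tau^2).
\end{equation}

Outside the hole, $R_\xi=-\Delta\hat w_\xi+\nabla\hat q_\xi$ is supported in the annulus $\{\frac18\le|y|\le\frac14\}$, and $\|R_\xi\|_2\le C\tau$. For solenoidal $\phi\in\mathcal X$, integration by parts gives $\int\nabla\hat w_\xi:\nabla\phi=\int R_\xi\cdot\phi$. The choice $\phi=\hat w_{\xi'}$ and \eqref{eq:A3} show that $\int R_\xi=\tau M_0\xi+O(\tau^2)$. Splitting $\phi=\bar\phi+(\phi-\bar\phi)$ and using \eqref{eq:A1}, we obtain
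\begin{equation}\label{eq:A4}
 \Bigl|\int\nabla\hat w_\xi:\nabla\phi-\tau M_0\xi\cdot\bar\phi\Bigr|\le C\tau|\xi|\,\|\nabla\phi\|_2
 \qquad(\phi\in\mathcal X,\ \Div\phi=0).
\end{equation}

\medskip\noindent\emph{The exact solution.} Let $Z$ be the space of periodic solenoidal fields in $\mathcal X$ with mean zero. By the Lax--Milgram theorem there is $\psi_\xi\in Z$ such that $w_\xi=\hat w_\xi+\psi_\xi$ satisfies $\int\nabla w_\xi:\nabla\phi=0$ for all $\phi\in Z$. By \eqref{eq:A4}, $\|\psi_\xi\|_{H^1}\le C\tau$. Hence
\[
 \|w_\xi-\xi\|_2\le C\tau,\qquad \|\nabla w_\xi\|_2\le C\tau^{1/2},\qquad \|w_\xi\|_6\le C .
\]
On periodic solenoidal fields in $\mathcal X$, the functional $\phi\mapsto\int\nabla w_\xi:\nabla\phi$ depends only on $\bar\phi$. We may therefore write it as $\tau M_\tau\xi\cdot\bar\phi$. Take $\phi=\hat w_{\xi'}$, whose mean is $\xi'+O(\tau)$. By \eqref{eq:A3}, and by \eqref{eq:A4} applied to $\psi_\xi$, the value of the functional is $\tau M_0\xi\cdot\xi'+O(\tau^2)$. Hence $M_\tau=M_0+O(\tau)$.

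The uniform right inverse of the divergence now provides a pressure $q_\xi$. It vanishes on the hole, has mean zero, and satisfies $\|q_\xi\|_2\le C(\|\nabla w_\xi\|_2+\tau)\le C\tau^{1/2}$ and
\begin{equation}\label{eq:A5}
 \int(2Dw_\xi-q_\xi I):\nabla\phi=\tau M_\tau\xi\cdot\bar\phi\qquad\text{for all periodic }\phi\in\mathcal X .
\end{equation}
Here we used $\int(\nabla w_\xi)^{\rm T}:\nabla\phi=0$, which holds because $w_\xi$ is solenoidal.

\medskip\noindent\emph{The sharp Poincar\'e constant.} Let $\phi\in\mathcal X$ be solenoidal and put $N=(\tau M_0\bar\phi\cdot\bar\phi)^{1/2}$. Take $\xi=\bar\phi$ in \eqref{eq:A4}. Then $\|\nabla\hat w_\xi\|_2\le(1+C\tau)N$ by \eqref{eq:A3}, and $\tau|\xi|\le C\tau^{1/2}N$. Thus $N\le(1+C\tau^{1/2})\|\nabla\phi\|_2$, and
\begin{equation}\label{eq:A6}
 \|\phi\|_2\le|\bar\phi|+C\|\nabla\phi\|_2\le(\lambda\tau)^{-1/2}(1+C\tau^{1/2})\|\nabla\phi\|_2 .
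\end{equation}

\medskip\noindent\emph{Rescaling.} Put $W^i(x)=w_{\be_i}(x/\ell)$ and $Q^i(x)=\ell^{-1}q_{\be_i}(x/\ell)$, and recall that $\sigma^2=\ell^2/\tau$. The bounds \eqref{eq:cellbounds} follow. We have $\langle\Sigma^i\rangle=0$ by periodicity and by the normalization of the pressure. A field $\zeta$ as in \eqref{eq:cell} vanishes on all holes of the lattice. Applying \eqref{eq:A5} to the rescaled sum of its lattice translates gives \eqref{eq:cell}. This proves (a).

For (b), rescale \eqref{eq:A1} or \eqref{eq:A6} and sum over the complete cells. The rest of $\Omega$ lies in $S_{2\ell}$, where the boundary condition gives
\[
 \|\phi\|_{L^2(S_{2\ell})}\le C\ell\|\nabla\phi\|_2=C\tau^{1/2}\|\phi\|_\eps .
\]
For (c), apply the rescaled operator $\mathcal R$ in each complete cell and leave $\zeta$ unchanged elsewhere. The estimate is \eqref{eq:A2}, since $\tau^{1/2}/\ell=\sigma^{-1}$. \qed

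\end{document}
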